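\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\IMG}{IMG}
\DeclareMathOperator{\Stab}{Stab}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\K{\mathcal{K}}
\newcommand\V{\mathcal{V}}
\newcommand\SG{\mathrm{SG}}
\newcommand\at{\mathbin{@}}
\newcommand{\qedcited}{\hfill\ensuremath{\triangle}}

\begin{document}

\title[Amenability for Exponential Maps]{A Short Proof of Amenability for Iterated Monodromy Groups of Exponential Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Reinke's theorem that the groups defined by preperiodic kneading sequences over $\Z$, among them the iterated monodromy groups of post-singularly finite exponential maps, are amenable but not elementary subexponentially amenable. Amenability comes from one observation: passing to a tensor power along the wreath recursion does not increase the Dirichlet energy of a vector, up to an arbitrarily small error. The proof uses no recurrence, entropy or germs.
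\end{abstract}

\maketitle

\section{Introduction}

Iterated monodromy groups \cite{Nek05} are a natural source of amenable groups that cannot be assembled from groups of subexponential growth. The first such example was the Basilica group \cite{GZ02,BV05}. Its amenability was proved by comparing a random walk with its own sections. This method, known as the M\"unchhausen trick \cite{Kai05}, was later extended to all bounded automata over finite alphabets \cite{BKN10}. For certain directed groups, Brieussel \cite{Bri14} constructed F\o lner sets by an explicit recursion. Juschenko, Nekrashevych and de la Salle \cite{JNS16}, building on \cite{JM13}, found a general criterion in terms of germs and recurrent Schreier graphs.

Reinke \cite{Rei20a} carried the theory over to exponential maps, where the alphabet is $\Z$. In analogy with the quadratic case \cite{BN08}, he attached a group $\K$ to every preperiodic integer sequence, and showed that the iterated monodromy groups of post-singularly finite exponential maps are of this form. He then proved that every $\K$ is amenable but not elementary subexponentially amenable \cite[Theorem~6.5]{Rei20a}. The first assertion rests on the companion paper \cite{Rei20b}, which proves recurrence of the orbital Schreier graphs by electrical network methods, analyses the groups of germs, and applies \cite{JNS16}. The later extension to entire maps \cite{Rei22} also goes through \cite{Rei20b}. The second assertion uses a branching property of the commutator subgroup and an adaptation to infinite alphabets of a criterion of Juschenko \cite{Jus18}.

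In this paper, we prove both assertions for all the groups $\K$ directly from the recursion for the generators. Each generator occurs exactly once as a section of a generator. Consequently, a tensor power construction sends energy minimizing sequences of unit vectors to energy minimizing sequences. After finitely many repetitions, the generators act on these vectors asymptotically like commuting elements. A minimizing sequence is also an approximate eigenvector, and for a commuting family a nonnegative approximate eigenvector must have energy tending to zero. The only fact about amenability that we use is Reiter's condition.

Comparing a quantity with itself through the recursion is the idea of \cite{BV05,Kai05}, where the quantity is speed or entropy. Our tensor power is the $\ell^2$ form of the usual F\o lner sets in a wreath product; product vectors also appear in \cite{JM13,JNS16}. The final estimate is in the spirit of Kesten \cite{Kes59}. To our knowledge, the argument with minimizing sequences is new. Our proof of the second assertion shortens the commutator argument of \cite{GZ02,Jus18}, so that it needs neither rigid stabilizers nor transfinite induction.

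Section~2 recalls the dynamical background. In Section~3 we define $\K$ and factor its generators. For completeness we also include Reinke's identification of the iterated monodromy groups (Theorem~\ref{thm:img}); this is the only place where dynamics enters. Section~4 contains the energy argument (Theorem~\ref{thm:energy}), and Section~5 completes the proof of the main result (Theorem~\ref{thm:main}).

\section{Exponential Maps and Monodromy}

\subsection{Rays and kneading sequences}
Let $f(z)=\lambda e^z$ be \emph{post-singularly finite}, which means that the orbit $P$ of $0$ is finite. Put $z_i=f^{i-1}(0)$. As $f$ omits $0$, there are $k,p\geq1$ such that $P$ consists of the distinct points $z_1,\dots,z_{k+p}$, and $f(z_{k+p})=z_{k+1}$.

A \emph{dynamic ray} is a maximal injective curve $\gamma\colon(0,\infty)\to\C$ of escaping points with $\gamma(t)\to\infty$ as $t\to\infty$. It \emph{lands} at $z$ if $\gamma(t)\to z$ as $t\to0$. We use the following results; see \cite[Theorem~4.3]{SZ03} and \cite[Section~2, Theorem~2.7, Section~4]{LSV08}.

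\begin{fact}\label{fact:rays}
\begin{enumerate}
\item Distinct rays are disjoint. The image of a ray is a ray, and so is each component of its preimage.
\item Some preperiodic ray $\gamma$ lands at $0$. For any such ray, the components of $\C\setminus f^{-1}(\gamma)$ are translates $U_m=U_0+2\pi i m$, $m\in\Z$, where $0\in U_0$. Each is mapped bijectively onto $\C\setminus(\gamma\cup\{0\})$.
\item The \emph{kneading sequence} $\kappa_1\kappa_2\dots$, defined by $z_i\in U_{\kappa_i}$, is the same for all such rays $\gamma$. \qedcited
\end{enumerate}
\end{fact}

The kneading sequence has the form $x_1\dots x_k\overline{y_1\dots y_p}$. We have $x_k\neq y_p$, because the distinct points $z_k$ and $z_{k+p}$ have the same image.

\subsection{The monodromy action}
Fix $o\in\C\setminus P$. The sets $f^{-\ell}(o)$, $\ell\geq0$, are the levels of a rooted tree in which the parent of $u$ is $f(u)$. Every iterate of $f$ is a covering over $\C\setminus P$, so $\pi_1(\C\setminus P,o)$ acts on this tree by lifting loops. The resulting group of tree automorphisms is the \emph{iterated monodromy group} $\IMG(f)$. Up to conjugacy of actions, it does not depend on $o$.

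\section{Kneading Groups}

\subsection{The recursion}
Let $\Z^*$ be the rooted tree of finite words over $\Z$, and let $W$ be its automorphism group, regarded as a discrete group. The \emph{section} $g|_v$ of $g\in W$ at a word $v$ is defined by $g(vw)=g(v)g|_v(w)$. We write $g\at v$ for the automorphism that sends $vw$ to $v\,g(w)$ and fixes all words not beginning with $v$. Let $a\in W$ be the shift $a(xw)=(x+1)w$. For $x,j\in\Z$ we have
\begin{equation}\label{eq:shift}
(g\at x)\,a^j=a^j\,\bigl(g\at(x-j)\bigr).
\end{equation}

\begin{definition}[\cite{Rei20a}]
Let $k,p\geq1$, and let $x_1,\dots,x_k,y_1,\dots,y_p$ be any integers with $x_k\neq y_p$. The group $\K=\K(x_1\dots x_k,y_1\dots y_p)\leq W$ is generated by $S=\{a_1,\dots,a_k,b_1,\dots,b_p\}$, where
\begin{equation}\label{eq:rec}
\begin{aligned}
a_1&=a, & a_{i+1}&=a_i\at x_i &&(1\leq i<k),\\
b_1&=(a_k\at x_k)(b_p\at y_p),\qquad & b_{j+1}&=b_j\at y_j &&(1\leq j<p).
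\end{aligned}
\end{equation}
\end{definition}

These equations determine the generators uniquely, by induction on the length of words. Elements of $\K$ act on the first level by translations, and their sections lie in $\K$, since $(gh)|_v=g|_{h(v)}h|_v$.

The next theorem is \cite[Theorem~4.6]{Rei20a}, and we follow the proof given there.

\begin{theorem}\label{thm:img}
If $f$ has kneading sequence $x_1\dots x_k\overline{y_1\dots y_p}$ as in Section~2, then the action of $\IMG(f)$ is conjugate to the action of $\K$ on $\Z^*$.
\end{theorem}

\begin{proof}
Choose a preperiodic ray $\gamma$ landing at $0$, and put $\gamma_{z_i,0}=f^{i-1}(\gamma)$ for $i\leq k+p$. For $z\in P$, let $\gamma_{z,n+1}$ be the preimage of $\gamma_{f(z),n}$ that lands at $z$. The domain
\[
D_n=\C\setminus\Bigl(P\cup\bigcup_{z\in P}\gamma_{z,n}\Bigr)
\]
is simply connected, and $f^{-1}(D_n)\subset D_{n+1}$. Let $U_{m,n}$, $m\in\Z$, be the components defined by $\gamma_{0,n}$. By Fact~\ref{fact:rays}, $z_i\in U_{\kappa_i,n}$ for all $n$.

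For $u\in D_n$, label a point $v\in f^{-\ell}(u)$ by the word $m_1\dots m_\ell$ such that $f^{\ell-r}(v)\in U_{m_r,n+r-1}$ for $1\leq r\leq\ell$. This identifies the tree of preimages of $u$ with $\Z^*$. Lifting a path in $D_n$ preserves labels.

Say that a path has \emph{type} $(z,n)$ if it stays in $D_n$ except for one crossing of $\gamma_{z,n}$, made counterclockwise around $z$. Consider its $f$-lift starting in $U_{m,n}$.
\begin{itemize}
\item If $z=0$, the lift ends in $U_{m+1,n}$. It stays in $D_{n+1}$, because no ray $\gamma_{z',n+1}$ is mapped to $\gamma_{0,n}$.
\item If $z\neq0$, the lift stays in $U_{m,n}$. Let $z'$ be the preimage of $z$ in $U_{m,n}$. The lift has type $(z',n+1)$ if $z'\in P$, and stays in $D_{n+1}$ otherwise.
\end{itemize}
These rules are the equations \eqref{eq:rec}. By induction on $\ell$, simultaneously for all $n$, paths of types $(z_i,n)$ with $i\leq k$ and $(z_{k+j},n)$ therefore permute the labels of length $\ell$ as $a_i$ and $b_j$ do. For $o\in D_0$, loops of the types $(z,0)$ generate $\pi_1(\C\setminus P,o)$.
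\end{proof}

\subsection{Commuting factors}
From now on, $\K$ is an arbitrary kneading group and $\kappa_1\kappa_2\ldots=x_1\dots x_k\overline{y_1\dots y_p}$. Put
\[
w_n=\kappa_n\dots\kappa_1,\qquad t_n=a\at w_n\qquad(n\geq0).
\]
Then $t_0=a$ and $t_{n+1}=t_n\at\kappa_{n+1}$. In particular $a_i=t_{i-1}$ and $a_k\at x_k=t_k$.

\begin{lemma}\label{lem:factor}
Let $c_j=t_{k+j-1}$. There are pairwise commuting elements $d_1,\dots,d_p\in W$ such that $b_j=c_jd_j=d_jc_j$ for $1\leq j\leq p$.
\end{lemma}

\begin{proof}
Suppose that $w_n$ is a prefix of $w_{n+q}$ with $q\geq1$. Then $\kappa_i=\kappa_{i+q}$ for all $i\leq n$. This is impossible in each of the following two cases:
\begin{itemize}
\item if $n\geq k+p$, it gives $x_k=\kappa_{k+q}=\kappa_{k+q+p}=\kappa_{k+p}=y_p$;
\item if $n\geq k$ and $p$ divides $q$, it gives $x_k=\kappa_{k+q}=y_p$.
\end{itemize}
By the first case, the $t_n$ with $n\geq k+p$ are supported on pairwise disjoint subtrees. So the products
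\[
d_j=\prod_{r\geq1}t_{k+j-1+rp}
\]
are well defined and commute. By the second case, $c_j$ and $d_j$ have disjoint supports. Since $\kappa_{k+j+rp}=y_j$ for all $r\geq0$, we have $(c_jd_j)\at y_j=c_{j+1}d_{j+1}$ for $j<p$, and $(c_pd_p)\at y_p=d_1$. Also $c_1=a_k\at x_k$. Thus the elements $c_jd_j$ satisfy the equations that define the $b_j$.
\end{proof}

\section{Almost Invariant Vectors}

The group $W$ acts on the real Hilbert space $\ell^2(W)$ by $(g\xi)(h)=\xi(g^{-1}h)$. Let $\V$ be the set of nonnegative, finitely supported unit vectors. For $\xi\in\V$, define
\[
e_\xi(g)=1-\langle g\xi,\xi\rangle=\tfrac12\|g\xi-\xi\|^2,
\qquad
E(\xi)=\sum_{s\in S}e_\xi(s).
\]
We call $E(\xi)$ the \emph{energy} of $\xi$.

\begin{lemma}\label{lem:tensor}
Let $\xi\in\V$, and let $n\geq1$ be an integer with $n\geq\max_i|\kappa_i|$. There is $\eta\in\V$ such that
\[
E(\eta)\leq E(\xi)+\frac1n,\qquad e_\eta(t_0)=\frac1n,\qquad e_\eta(t_{i+1})=e_\xi(t_i)\quad(i\geq0).
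\]
\end{lemma}

\begin{proof}
An element $a^j\prod_{|z|\leq2n}(h_z\at z)$ of $W$ determines the integer $j$ and the elements $h_z\in W$. So we may define $\eta\in\V$ by
\[
\eta\Bigl(a^j\prod_{|z|\leq2n}(h_z\at z)\Bigr)=\frac1{\sqrt n}\prod_{|z|\leq2n}\xi(h_z)\qquad(1\leq j\leq n),
\]
and $\eta=0$ elsewhere. Left multiplication by $a$ increases $j$ by one, so $e_\eta(a)=1/n$. For $|x|\leq n$ and $1\leq j\leq n$, equation \eqref{eq:shift} shows that left multiplication by $g\at x$ only replaces $h_{x-j}$ by $gh_{x-j}$. Hence, for distinct $x,y\in[-n,n]$,
\[
\bigl\langle(g\at x)(h\at y)\,\eta,\eta\bigr\rangle=\langle g\xi,\xi\rangle\,\langle h\xi,\xi\rangle .
\]
Since $1-uv\leq(1-u)+(1-v)$ for $u,v\leq1$, we get
\[
e_\eta(g\at x)=e_\xi(g),\qquad e_\eta\bigl((g\at x)(h\at y)\bigr)\leq e_\xi(g)+e_\xi(h).
\]
The first relation gives $e_\eta(t_{i+1})=e_\xi(t_i)$. Each generator occurs exactly once in front of an $@$ in \eqref{eq:rec}, so summing over $S$ gives $E(\eta)\leq 1/n+E(\xi)$.
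\end{proof}

\begin{theorem}\label{thm:energy}
The infimum $\beta$ of $E$ on $\V$ is zero.
\end{theorem}

\begin{proof}
Take $\xi_n\in\V$ with $E(\xi_n)\to\beta$. Applying Lemma~\ref{lem:tensor} to $\xi_n$ with parameter $n$, for all large $n$, gives another such sequence. After doing this $k+p$ times, we may assume that $e_{\xi_n}(t_i)\to0$ for all $i<k+p$. Write $\approx$ between two sequences of vectors if their difference tends to $0$ in norm. Then $a_i^{\pm1}\xi_n\approx\xi_n$ and $c_j^{\pm1}\xi_n\approx\xi_n$, so Lemma~\ref{lem:factor} gives $b_j^{\pm1}\xi_n\approx d_j^{\pm1}\xi_n$. For the bounded self-adjoint operators
\[
\Delta=\sum_{s\in S}\Bigl(1-\frac{s+s^{-1}}2\Bigr),\qquad M=\sum_{j=1}^p\frac{d_j+d_j^{-1}}2,
\]
this means that $\Delta\xi_n\approx(p-M)\xi_n$.

On the other hand, $\langle\Delta\xi,\xi\rangle=E(\xi)$ for $\xi\in\V$. Replacing any vector $\xi$ by $|\xi|$ does not increase $\langle\Delta\xi,\xi\rangle$, and finitely supported vectors are dense. So the operator $\Delta-\beta$ is positive, and
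\[
\|(\Delta-\beta)\xi_n\|^2\leq\|\Delta-\beta\|\,\bigl(E(\xi_n)-\beta\bigr)\longrightarrow0 .
\]
It follows that $M\xi_n\approx(p-\beta)\xi_n$. In particular $p-\beta=\lim_n\langle M\xi_n,\xi_n\rangle\geq0$, and $\|M^r\xi_n\|\to(p-\beta)^r$ for each $r\geq1$.

Since the $d_j$ commute, $M^r$ is a linear combination of at most $(2r+1)^p$ group elements, with nonnegative coefficients of sum $p^r$. One of these coefficients is at least $p^r/(2r+1)^p$. As $\xi_n\geq0$, this number is a lower bound for $\|M^r\xi_n\|$. Hence
\[
p-\beta\geq p\,(2r+1)^{-p/r}\qquad\text{for all }r\geq1 .
\]
Letting $r\to\infty$ gives $\beta=0$.
\end{proof}

\section{Amenability and Subquotients}

The class $\SG$ of \emph{elementary subexponentially amenable} groups is the smallest class that contains the finitely generated groups of subexponential growth and is closed under subgroups, quotients, extensions and directed unions. A \emph{subquotient} of a group is a quotient of one of its subgroups.

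As in \cite{Rei20a}, the growth of $\K$ can be read off from the second level.

\begin{lemma}\label{lem:growth}
The group $\K$ has exponential growth.
\end{lemma}

\begin{proof}
Let $s=a_2$ if $k>1$, and $s=b_1$ if $k=1$. On two-letter words, $s$ acts as $a\at x_1$. For $\varepsilon_1,\dots,\varepsilon_n\in\{0,1\}$ and $1\leq i\leq n$, the element $s^{\varepsilon_n}a\cdots s^{\varepsilon_1}a$ sends the word $(x_1-i,0)$ to $(x_1-i+n,\varepsilon_i)$. So these $2^n$ elements of length at most $2n$ are distinct.
\end{proof}

\begin{lemma}\label{lem:normal}
The group $\K$ is a subquotient of each of its nontrivial normal subgroups.
\end{lemma}

\begin{proof}
Let $\Stab\leq\K$ be the stabilizer of the first level. For $x\in\Z$, let $\phi_x\colon\Stab\to\K$ be the homomorphism $g\mapsto g|_x$. Let $N\neq1$ be normal in $\K$, and let $\ell$ be the first level on which $N$ acts nontrivially. We use induction on $\ell$.

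Suppose that $\ell=1$. Let $X$ be the finite set of letters of $\kappa$. Passing to a power, we find $g\in N$ that translates the first level by an integer $m$ with $X\cap(X+m)=\emptyset$. By \eqref{eq:rec}, any $q\in S$ equals $s|_x$ for some $s\in S\setminus\{a\}$ and $x\in X$. The element $gs^{-1}g^{-1}\in\Stab$ is supported below the letters in $X+m$. So the commutator $h=sgs^{-1}g^{-1}\in N\cap\Stab$ has $h|_x=q$, and $\phi_0(a^{-x}ha^x)=q$. Thus $\phi_0(N\cap\Stab)=\K$.

Taking $N=\K$ and conjugating by powers of $a$, we see that every $\phi_x$ is onto. Now suppose that $\ell>1$. Then $N\leq\Stab$, and for some $x$ the normal subgroup $\phi_x(N)$ of $\K$ acts nontrivially on level $\ell-1$. By induction, $\K$ is a subquotient of $\phi_x(N)$, and hence of $N$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $k,p\geq1$ and all integers $x_1,\dots,x_k,y_1,\dots,y_p$ with $x_k\neq y_p$, the group $\K(x_1\dots x_k,y_1\dots y_p)$ is amenable and does not belong to $\SG$. The same holds for $\IMG(f)$, for every post-singularly finite exponential map $f$.
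\end{theorem}

\begin{proof}
By Theorem~\ref{thm:energy}, there are $\xi_n\in\V$ with $\|s\xi_n-\xi_n\|\to0$ for all $s\in S$. Choose a set $R$ of representatives for the cosets $\K\tau$ in $W$, and define probability measures on $\K$ by $\mu_n(g)=\sum_{\tau\in R}\xi_n(g\tau)^2$. The Cauchy--Schwarz inequality gives
\[
\|s\mu_n-\mu_n\|_1\leq2\|s\xi_n-\xi_n\|\longrightarrow0\qquad(s\in S).
\]
This is Reiter's condition, so $\K$ is amenable.

Let $\mathcal C$ be the class of groups that do not have $\K$ as a subquotient. It is closed under subgroups and quotients. It is closed under directed unions because $\K$ is finitely generated. Together with Lemma~\ref{lem:growth}, finite generation also shows that $\mathcal C$ contains all groups of subexponential growth. To treat extensions, let $L$ be normal in $G$, let $H\leq G$, and let $\pi\colon H\to\K$ be onto. If $\pi(H\cap L)$ is trivial, then $\K$ is a subquotient of $G/L$. Otherwise $\K$ is a subquotient of $L$, by Lemma~\ref{lem:normal}. So $\mathcal C$ is closed under extensions, and $\SG\subset\mathcal C$. Since $\K\notin\mathcal C$, we conclude that $\K\notin\SG$.

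The last assertion follows from Theorem~\ref{thm:img}.
\end{proof}

\section{Outlook}

In Lemma~\ref{lem:tensor}, the first level action enters through the F\o lner sets $\{1,\dots,n\}$ of $\Z$, and not through its recurrence. Reinke \cite{Rei20b} asks whether the recurrence hypothesis in his criterion for bounded automata can be weakened, and minimizing sequences may be a way to approach this question. Our proof gives no explicit F\o lner sets for $\K$. It would be interesting to make Theorem~\ref{thm:energy} quantitative and to estimate the F\o lner function.

\end{document}
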